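\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_3}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title{On convoluters of groups without\\ the approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely presented exact group $G$ which fails the $p$-approximation property for every $1<p<\infty$, but for which every convoluter on $\ell^p(G)$ is a pseudo-measure. Thus the theorem of Daws and Spronk has no converse. The same group has the invariant translation approximation property, and its Fourier algebra has an approximate identity.
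\end{abstract}

\section{Introduction}

Throughout, $G$ is a discrete group, $1<p<\infty$, and $p'$ is the conjugate exponent. We write $\lambda_p$ and $\rho_p$ for the left and right regular representations on $\ell^p(G)$, and regard $\B(\ell^p(G))$ as the dual of $N^p(G)=\ell^{p'}(G)\hat\otimes\ell^p(G)$. The algebras of {\it pseudo-functions}, {\it pseudo-measures} and {\it convoluters} are, in increasing order,
\[
PF_p(G)=\overline{\mathrm{lin}}^{\|\cdot\|}\lambda_p(G),\quad
PM_p(G)=\overline{\mathrm{lin}}^{w*}\lambda_p(G),\quad
CV_p(G)=\rho_p(G)'.
\]
The predual of $PM_p(G)$ is the Fig\`a-Talamanca--Herz algebra $A_p(G)$.

For $p=2$ the last two algebras agree, by the bicommutant theorem. For $p\neq2$ their equality was proved by Herz \cite{herz} for amenable groups. Following indications of Cowling \cite{cowling}, Daws and Spronk \cite{ds} proved it for groups with the approximation property of Haagerup and Kraus \cite{hk}. Vergara \cite{vergara} weakened the hypothesis to the {\it $p$-approximation property} ($p$-AP) of An, Lee and Ruan \cite{alr}, which we recall in Section \ref{ssec:mult}. We know of no discrete group in the literature which fails the $p$-AP and for which the equality has been proved with $p\neq2$. Our main result provides one.

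\begin{theorem}\label{theo:main}
There is a finitely presented exact group $G$ such that, for every $1<p<\infty$, $G$ fails the $p$-AP and
\[
CV_p(G)=PM_p(G).
\]
Moreover, $G$ acts freely on a finite-dimensional {\rm CAT(0)} cube complex.
\end{theorem}

The last assertion should be compared with the theorem of Guentner and Higson \cite{gh} and Mizuta \cite{mizuta}: a group acting {\it metrically properly} on such a complex is weakly amenable, and so has the $p$-AP for every $p$. Our complex is not locally finite and the action is not proper. Such an action gives no control of Herz--Schur multipliers of finite support, but it still suffices to approximate convoluters.

To state this in full, let $B^p_u(G)$ be the {\it uniform Roe algebra}. This is the norm closure of the operators $T$ on $\ell^p(G)$ whose matrix entries $T_{s,t}$ vanish whenever $st^{-1}$ lies outside some finite set.

\begin{theorem}\label{theo:cube}
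Let $N$ be a normal subgroup of $G$ which acts on a finite-dimensional {\rm CAT(0)} cube complex, with vertex stabilizers of bounded finite order. If $G/N$ has the $p$-AP, then
\begin{enumerate}[\upshape (i)]
\item $CV_p(G)=PM_p(G)$;
\item $CV_p(G)\cap B^p_u(G)=PF_p(G)$;
\item $A_p(G)$ has an approximate identity.
\end{enumerate}
If $N=G$, then the unit ball of $PF_p(G)$ is weak* dense in that of $CV_p(G)$.
\end{theorem}

With $N=\{e\}$, part (i) is the discrete case of the theorems of \cite{ds,vergara}. For $p=2$, part (ii) is Roe's {\it invariant translation approximation property} (ITAP) \cite{roe}. Zacharias \cite{zacharias} showed that an exact group has the approximation property precisely when it has the ITAP with coefficients in all operator spaces; see also \cite{ku}. Our two theorems show that the coefficients cannot be omitted.

\begin{corollary}
There is a finitely presented exact group without the approximation property which has the ITAP, and whose Fourier algebra has an approximate identity.
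\end{corollary}

Theorem \ref{theo:cube} rests on Haagerup's device \cite{haagerup} of combining rapid decay with a length function of negative type. This was developed by Brodzki and Niblo \cite{bn}. It was recently applied to property (ii) by Chung \cite{chung}, who also shows that (ii) survives extensions by groups with the $p$-AP. What we need is that the length may have infinite balls.

The main new ingredient is the construction in Section \ref{sec:group}. The failure of the $p$-AP is detected there by a Cauchy sequence of measures, as in the work of Lafforgue \cite{lafforgue}, Lafforgue and de la Salle \cite{ldls}, and Vergara \cite{vergara} on $\mathrm{SL}_3$. We show that relations which force such a sequence to exist can be imposed within non-positive curvature, and then within a finite presentation. We do not decide whether $CV_p=PM_p$ for $\mathrm{SL}_3(\mathbb Z)$ itself, to which Theorem \ref{theo:cube} does not apply.

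\section{On multipliers and cube complexes}

This section collects the tools for both proofs. From now on we put
\[
r=\min\{p,p'\},\qquad r'=\max\{p,p'\}.
\]
If $T\in CV_p(G)$ and $h=T\delta_e$, then $T_{s,t}=h(st^{-1})$, and we write $T=\lambda_p(h)$. The columns of $T$ lie in $\ell^p(G)$ and its rows lie in $\ell^{p'}(G)$, so $h\in\ell^r(G)$.

\subsection{Herz--Schur multipliers}\label{ssec:mult}

Let $\mathrm{SQ}_p$ be the class of subspaces of quotients of $L^p$-spaces. It contains all Hilbert spaces. If $E\in\mathrm{SQ}_p$, then a scalar matrix has no greater norm on $\ell^p(E)$ than on $\ell^p$. The space $\M_p(G)$ consists of the functions $\vphi$ which can be written as
\begin{equation}\label{eq:factor}
\vphi(st^{-1})=\langle\beta(s),\alpha(t)\rangle
\end{equation}
with $E\in\mathrm{SQ}_p$ and with $\alpha:G\to E$ and $\beta:G\to E^*$ bounded. The norm of $\vphi$ is the infimum of $\|\alpha\|_\infty\|\beta\|_\infty$. It is clear from \eqref{eq:factor} that normalized positive definite functions have norm one. It is also clear that translation, and composition with a homomorphism, do not increase the norm.

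Let $Q_p(G)$ be the closure of $\ell^1(G)$ in $\M_p(G)^*$. Then $G$ has the {\it $p$-AP} if there is a net $(\vphi_i)$ of finitely supported functions with $q(\vphi_i)\to q(1)$ for each $q$ in $Q_p(G)$; see \cite[Remark 1.2]{vergara}. The $2$-AP is the approximation property of \cite{hk}.

By \cite[Section 2.2]{ds}, $N^p(G)$ is a contractive $\M_p(G)$-module under $(\vphi\cdot\omega)(s,t)=\vphi(st^{-1})\omega(s,t)$. The dual action on $\B(\ell^p(G))$ is
\[
(\vphi\cdot T)_{s,t}=\vphi(st^{-1})T_{s,t}.
\]
It preserves $B^p_u(G)$ and $CV_p(G)$, and $\vphi\cdot\lambda_p(h)=\lambda_p(\vphi h)$. Hence the predual
\[
\overline{A_p}(G)=N^p(G)/{}^\perp CV_p(G)
\]
of $CV_p(G)$ is an $\M_p(G)$-module. It has $A_p(G)=N^p(G)/{}^\perp PM_p(G)$ as a quotient module, on which the action is pointwise multiplication.

The next lemma is standard; compare \cite{zacharias,chung}.

\begin{lemma}\label{lem:conv}
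Let $\mathcal X$ be either $N^p(G)$ or $B^p_u(G)$, and let $x\in\mathcal X$.
\begin{enumerate}[\upshape (i)]
\item If a bounded net $(\vphi_i)$ in $\M_p(G)$ converges pointwise to $\vphi\in\M_p(G)$, then $\vphi_i\cdot x\to\vphi\cdot x$ in norm.
\item If $\pi:G\to H$ is a homomorphism and $f\in\mathcal X^*$, then the functional $\vphi\mapsto f((\vphi\circ\pi)\cdot x)$ on $\M_p(H)$ belongs to $Q_p(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, the set of $x$ for which the assertion holds is norm closed. So we may assume that the matrix of $x$ vanishes unless $st^{-1}$ lies in a finite set $F$. Then $\vphi\cdot x=\sum_{s\in F}\vphi(s)\,\delta_s\cdot x$ for all $\vphi$ in $\M_p(G)$, and both assertions follow.
\end{proof}

\subsection{An inequality of Haagerup type}

Let $X$ be a CAT(0) cube complex of dimension at most $D$, not necessarily locally finite. Actions on $X$ are always by cubical automorphisms. Let $d$ be the edge-path metric on the vertices, and let $[x,y]$ be the set of vertices $m$ with $d(x,m)+d(m,y)=d(x,y)$. We use the following facts from \cite{sageev,chepoi}.
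\begin{itemize}
\item The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$.
\item At most $D$ hyperplanes can cross pairwise.
\item Any three vertices have a {\it median}, lying in $[x,y]\cap[y,z]\cap[x,z]$.
\end{itemize}
They give the well-known bound
\begin{equation}\label{eq:interval}
\#\{m\in[x,y]:d(x,m)\le k\}\le(1+k)^D.
\end{equation}
Indeed, order the hyperplanes separating $x$ from $y$ by inclusion of their half-spaces containing $x$. Incomparable hyperplanes cross, so Dilworth's theorem covers this ordered set by $D$ chains. A vertex $m$ counted in \eqref{eq:interval} is determined by the hyperplanes separating it from $x$. These form an initial segment of each chain, of length at most $k$.

Now let $N$ act on $X$ with vertex stabilizers of order at most $\kappa$. Fix a vertex $o$ and put $|s|=d(o,so)$. The first fact above shows that $|\cdot|$ is of negative type \cite{nr}. By Schoenberg's theorem, $s\mapsto e^{-\eps|s|}$ is positive definite on $N$ for each $\eps>0$.

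For $p=2$ and proper actions the following is due to Chatterji and Ruane \cite{cr}; see also Sapir \cite{sapir}. We give the proof to show that properness plays no part.

\begin{proposition}\label{prop:haagerup}
If $h\in\ell^r(N)$ is supported in $\{s:|s|\le k\}$, then
\[
\|\lambda_p(h)\|\le C_k\|h\|_r,\quad\text{where }C_k=\bigl(\kappa(1+k)^D\bigr)^{3/2}.
\]
\end{proposition}

\begin{proof}
First let $p=2$. Choose a set $W$ of representatives for the $N$-orbits of vertices. For $f$ in $\ell^2(N)$ and $v$ in $W$, define a matrix on $N\times N$ by
\[
f_v(a,b)=\begin{cases}f(ab^{-1})&\text{if }av\in[o,ab^{-1}o]\text{ and }d(o,av)\le k,\\
0&\text{otherwise.}\end{cases}
\]
Each vertex equals $av$ for at most $\kappa$ pairs $(a,v)$ in $N\times W$. So \eqref{eq:interval} gives the Hilbert--Schmidt estimate
\begin{equation}\label{eq:HS}
\sum_{v\in W}\|f_v\|_{HS}^2\le\kappa(1+k)^D\|f\|_2^2 .
\end{equation}

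Let $s,t\in N$ with $|s|\le k$. Write the median of $o$, $so$ and $sto$ as $av$, and put $b=s^{-1}a$ and $c=t^{-1}b$. Then
\[
ab^{-1}=s,\qquad bc^{-1}=t,\qquad ac^{-1}=st,
\]
so $(s,t)\mapsto(v,a,b,c)$ is injective. We have $av\in[o,so]\cap[o,sto]$ and $bv\in[o,to]$. Also $d(o,av)+d(o,bv)=|s|\le k$. Thus, for non-negative $h$, $f$ and $\xi$,
\begin{align*}
\sum_{s,t}h(s)f(t)\xi(st)&\le\sum_{v}\sum_{a,b,c}h_v(a,b)f_v(b,c)\xi_v(a,c)\\
&\le\sum_v\|h_v\|_{HS}\|f_v\|_{HS}\|\xi_v\|_{HS}
\le C_k\|h\|_2\|f\|_2\|\xi\|_2
\end{align*}
by \eqref{eq:HS}. Taking absolute values settles the case $p=2$.

Bilinear interpolation with $\|h*f\|_1\le\|h\|_1\|f\|_1$ gives the result for $p<2$. For $p>2$, the adjoint of $\lambda_p(h)$ is $\lambda_{p'}(\check h)$, where $\check h(s)=h(s^{-1})$, and $|s^{-1}|=|s|$.
\end{proof}

Suppose that $N$ is a subgroup of $G$ and that $g\in G$. Then the same bound holds on $\ell^p(G)$ for $h$ supported in $\{sg:s\in N,\ |s|\le k\}$. This is because $\lambda_p(g)$ is an isometry and $\ell^p(G)$ is an $\ell^p$-sum of copies of $\ell^p(N)$.

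\section{Proof of the approximation criterion, Theorem \ref{theo:cube}}

The three conclusions are obtained together, by letting $\M_p(G)$ act on the Banach space
\[
\mathcal Z=\overline{A_p}(G)\oplus\bigl(CV_p(G)\cap B^p_u(G)\bigr).
\]
Call $\vphi$ in $\M_p(G)$ {\it admissible} if, as an operator on $\mathcal Z$, it lies in the strong operator closure of the finitely supported functions. This closure is a linear subspace, so it is also closed in the weak operator topology. Our aim is to show that $1$ is admissible.

For $\eps>0$ and $g$ in $G$, define $\psi_{\eps,g}(sg)=e^{-\eps|s|}$ for $s$ in $N$, and $\psi_{\eps,g}=0$ off $Ng$. Both $\psi_{\eps,g}$ and $1_{Ng}$ are translates of normalized positive definite functions on $G$, so they have norm one in $\M_p(G)$.

\begin{lemma}\label{lem:admissible}
For each $T$ in $CV_p(G)$ we have $\psi_{\eps,g}\cdot T\in PF_p(G)$. Furthermore, $\psi_{\eps,g}$ is admissible.
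\end{lemma}

\begin{proof}
Write $\psi=\psi_{\eps,g}$ and $T=\lambda_p(h)$. Let $F\subset G$ be finite, and let $E_k$ be the set of elements $sg$ outside $F$ with $s\in N$ and $|s|=k$. By Proposition \ref{prop:haagerup}, the series $\sum_ke^{-\eps k}\lambda_p(h1_{E_k})$ converges absolutely. Comparing matrix entries, we see that its sum is $\psi\cdot T-(\psi1_F)\cdot T$. Hence
\[
\|\psi\cdot T-(\psi1_F)\cdot T\|\le\Bigl(\sum_{k=0}^\infty C_ke^{-\eps k}\Bigr)\|h1_{G\setminus F}\|_r .
\]
As $h\in\ell^r(G)$, this tends to $0$ as $F$ increases to $G$, which proves the first claim. It also shows that $\psi1_F\to\psi$ strongly on the second summand of $\mathcal Z$. Since $\overline{A_p}(G)^*=CV_p(G)$, we have weak operator convergence on the first summand.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:cube}]
As $\eps\to0$ we have $\psi_{\eps,g}\to1_{Ng}$ pointwise, and so strongly on $\mathcal Z$ by Lemma \ref{lem:conv} (i). Hence each $1_{Ng}$ is admissible.

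Let $\pi:G\to G/N$ be the quotient map, and let $(\vphi_i)$ be a net given by the $p$-AP of $G/N$. Each $\vphi_i\circ\pi$ is a finite linear combination of functions $1_{Ng}$, so it is admissible. By Lemma \ref{lem:conv} (ii), $\vphi_i\circ\pi\to1$ in the weak operator topology on $N^p(G)$ and on $B^p_u(G)$. This convergence passes to a quotient of the first space and to a subspace of the second. Hence $1$ is admissible.

We therefore have a net $(m_j)$ of finitely supported functions converging strongly to the identity on $\mathcal Z$. For $T$ in $CV_p(G)$, the operators $m_j\cdot T$ lie in $\mathrm{lin}\,\lambda_p(G)$. They converge to $T$ weak*, and in norm if $T\in B^p_u(G)$. This gives (i) and (ii). Since $A_p(G)$ is a quotient module of $\overline{A_p}(G)$, the net $(m_j)$ is an approximate identity for it, which gives (iii).

Finally, let $N=G$. Then $\psi_{\eps,e}\cdot T$ lies in $PF_p(G)$ and has norm at most $\|T\|$. It tends weak* to $T$ as $\eps\to0$, by Lemma \ref{lem:conv} (i).
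\end{proof}

\begin{remark}
The truncation in Lemma \ref{lem:admissible} uses that $T$ is a convoluter. We have no estimate for $\psi1_F$ in $\M_p(G)$, and this is what leaves room for the $p$-AP to fail.
\end{remark}

\section{Proof of the existence result, Theorem \ref{theo:main}}\label{sec:group}

We first describe an infinite system of relations, each of length four, which is incompatible with the $p$-AP. We then encode it in the cosets of four subgroups of a finitely presented group. This will allow all of the relations to be deduced from a single one by conjugation.

\subsection{An obstruction to the $p$-AP}

Let $V_n=\F^n$ for $n\ge2$, and let $V$ be the disjoint union of the $V_n$. For $(x,y)$ in $V_n\times V_n$ put
\[
q_n(x,y)=x_n-\sum_{j=1}^{n-2}x_jy_{j+1}.
\]
With $u=x+y$ and $w=x-y$, define $\Phi(x,y)=(x',y')$ in $V_{n+1}\times V_{n+1}$ by
\[
x'=\Bigl(u,\ \sum_{j=1}^{n-1}u_jw_{j+1}\Bigr),\qquad
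y'=\Bigl(w,\ \sum_{j=1}^{n}u_jw_j\Bigr).
\]
Over $\F$ we have $x=-u-w$ and $y=w-u$, so $\Phi$ is injective. Let
\[
S_n=\{(x,y)\in V_n\times V_n:q_n(x,y)=1\},\qquad S=\bigcup_{n\ge2}S_n.
\]
Since $q_{n+1}\circ\Phi=0$, the sets $S$ and $\Phi(S)$ are disjoint.

Fix a non-trivial character $\chi$ of the additive group $\F$. We say that $f:V_n\times V_n\to\F$ has {\it mixed rank} $k$ if $f(x,y)=f'(x)+B(x,y)+f''(y)$, where $f'$ and $f''$ are arbitrary functions and $B$ is a bilinear form of rank $k$.

\begin{lemma}\label{lem:rank}
Let $f$ have mixed rank $k$, and let $a,b:V_n\to G$ be any maps. Then for each $\vphi$ in $\M_p(G)$,
\[
\Bigl|\,9^{-n}\sum_{x,y\in V_n}\chi(f(x,y))\,\vphi(a(x)b(y))\Bigr|\le3^{-k/r'}\|\vphi\|_{\M_p}.
\]
\end{lemma}

\begin{proof}
The matrix $K(x,y)=3^{-n}\chi(f(x,y))$ has norm one on $\ell^1$ and on $\ell^\infty$. To find its norm on $\ell^2$ we may discard unimodular diagonal factors, and so assume that $f=B$. The $(x,z)$ entry of $KK^*$ is then $3^{-n}$ if $x-z$ lies in the left kernel of $B$, and is zero otherwise. This kernel has $3^{n-k}$ elements, so $\|K\|_{2\to2}=3^{-k/2}$. By interpolation, $\|K\|_{p\to p}\le3^{-k/r'}$.

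Factor $\vphi$ as in \eqref{eq:factor}. The quantity to be estimated is the modulus of
\[
3^{-n}\sum_{x}\Bigl\langle\beta(a(x)),\ \sum_yK(x,y)\,\alpha(b(y)^{-1})\Bigr\rangle .
\]
As $E\in\mathrm{SQ}_p$, this is at most $3^{-n}\cdot3^{n/p'}\|\beta\|_\infty\cdot\|K\|_{p\to p}\cdot3^{n/p}\|\alpha\|_\infty$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that there are maps $a,b:V\to G$ such that
\begin{enumerate}[\upshape (a)]
\item $a(x)b(y)=a(x')b(y')$ whenever $(x,y)\in S$ and $(x',y')=\Phi(x,y)$;
\item $(x,y)\mapsto a(x)b(y)$ is injective on $S$.
\end{enumerate}
Then $G$ fails the $p$-AP for every $1<p<\infty$.
\end{proposition}

\begin{proof}
Consider the following elements of $\ell^1(G)\subseteq Q_p(G)$:
\[
\nu_n=9^{-n}\sum_{x,y\in V_n}\delta_{a(x)b(y)},\qquad
\mu_n=3\cdot9^{-n}\sum_{(x,y)\in S_n}\delta_{a(x)b(y)} .
\]
We show that $\mu_n$ is close to both $\nu_n$ and $\nu_{n+1}$.

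On $V_n\times V_n$ we have $3\cdot1_{S_n}=\sum_{c\in\F}\chi(c(q_n-1))$. The term $c=0$ yields $\nu_n$, and for $c\ne0$ the function $c(q_n-1)$ has mixed rank $n-2$. By Lemma \ref{lem:rank},
\begin{equation}\label{eq:first}
\|\mu_n-\nu_n\|_{Q_p}\le2\cdot3^{-(n-2)/r'}.
\end{equation}

By (a), we also have
\[
\mu_n=27\cdot9^{-(n+1)}\sum_{(x',y')\in\Phi(S_n)}\delta_{a(x')b(y')}.
\]
For an arbitrary $(x',y')$ in $V_{n+1}\times V_{n+1}$, let $u$ and $w$ consist of the first $n$ coordinates of $x'$ and $y'$. Then $\Phi(S_n)$ is the common zero set of
\begin{gather*}
f_0=q_n(-u-w,\,w-u)-1,\\
f_1=x'_{n+1}-\sum_{j=1}^{n-1}u_jw_{j+1},\qquad
f_2=y'_{n+1}-\sum_{j=1}^nu_jw_j .
\end{gather*}
So $27\cdot1_{\Phi(S_n)}=\sum_{c\in\F^3}\chi(c_0f_0+c_1f_1+c_2f_2)$, and the term $c=0$ yields $\nu_{n+1}$. Up to functions of $x'$ alone and of $y'$ alone, $c_0f_0+c_1f_1+c_2f_2$ is the bilinear form
\[
c_0\sum_{j=1}^{n-2}(u_jw_{j+1}-u_{j+1}w_j)-c_1\sum_{j=1}^{n-1}u_jw_{j+1}-c_2\sum_{j=1}^nu_jw_j .
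\]
Its $n\times n$ matrix, with rows indexed by the coordinates of $u$, is tridiagonal. If $c_0\neq0$, then rows $2,\dots,n-1$ and columns $1,\dots,n-2$ form a triangular submatrix with diagonal entries $-c_0$. If $c_0=0$ and $c_2\ne0$, the rank is $n$. If only $c_1$ is non-zero, the rank is $n-1$. Thus the mixed rank is at least $n-2$ whenever $c\neq0$, and Lemma \ref{lem:rank} gives
\begin{equation}\label{eq:second}
\|\mu_n-\nu_{n+1}\|_{Q_p}\le26\cdot3^{-(n-2)/r'}.
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, the sequences $(\mu_n)$ and $(\nu_n)$ converge to a common limit $q$ in $Q_p(G)$. Each $\nu_n$ is a probability measure, so $q(1)=1$. By (b) the $\mu_n$ have pairwise disjoint supports, so $q(\vphi)=0$ for every finitely supported $\vphi$. Hence the $p$-AP fails.
\end{proof}

\subsection{Four subgroups}

For $\sigma$ in $S$, one of the pairs $\sigma$ and $\Phi(\sigma)$ lies in some $V_n\times V_n$ with $n$ even, and the other in one with $n$ odd. Denote the even pair by $(\theta_1(\sigma),\theta_2(\sigma))$ and the odd pair by $(\theta_4(\sigma),\theta_3(\sigma))$. Indices $i$ are read modulo $4$ below. We claim that
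\begin{equation}\label{eq:injective}
(\theta_i,\theta_{i+1}):S\to V\times V\text{ is injective for each }i.
\end{equation}
For $i=1$ and $i=3$ this holds because $\Phi$ is injective and $S\cap\Phi(S)=\emptyset$. Now let $\sigma=(x,y)$ and $\Phi(\sigma)=(x',y')$. The values $\theta_4(\sigma)$ and $\theta_1(\sigma)$ are $x$ and $x'$ in some order. These are distinguished by their lengths, and they determine $y=u-x$. In the same way, $\theta_2(\sigma)$ and $\theta_3(\sigma)$ give $y$ and $y'$, and hence $x=w+y$.

\begin{lemma}\label{lem:higman}
There are a finitely presented group $\Gamma$, finitely generated subgroups $L_1,\dots,L_4$ of $\Gamma$, and distinct elements $z_\sigma$ of $\Gamma$, for $\sigma$ in $S$, such that for each $i$
\begin{enumerate}[\upshape (i)]
\item $L_i\cap L_{i+1}=\{e\}$;
\item $z_\sigma L_i=z_\tau L_i$ whenever $\theta_i(\sigma)=\theta_i(\tau)$.
\end{enumerate}
\end{lemma}

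\begin{proof}
List $S$ as $\sigma_1,\sigma_2,\dots$, first by $n$ and then lexicographically. In the free group $F=\langle\zeta,\eta\rangle$ put $z_{\sigma_k}=\eta^k\zeta\eta^{-k}$. These elements freely generate a subgroup of $F$. Let
\[
K_i=\langle z_\sigma^{-1}z_\tau:\theta_i(\sigma)=\theta_i(\tau)\rangle .
\]
Consider a product of blocks $z_\sigma^{-1}z_\tau$ with $\theta_i(\sigma)=\theta_i(\tau)$, as a word in the $z_\sigma$. A cancellation either deletes a block or merges two blocks into one of the same kind. So the reduced word of a non-trivial element of $K_i$ begins with $z_\sigma^{-1}z_\tau$, where $\sigma\neq\tau$ and $\theta_i(\sigma)=\theta_i(\tau)$. By \eqref{eq:injective}, $K_i\cap K_{i+1}=\{e\}$.

Form the multiple HNN extension
\[
R=\langle F,t_1,\dots,t_4\mid t_ikt_i^{-1}=k\ \ (k\in K_i,\ i=1,\dots,4)\rangle,
\]
and let $L_i=t_iFt_i^{-1}$. This subgroup has two generators and contains $K_i$, which gives (ii). Suppose that $t_ift_i^{-1}=t_jf't_j^{-1}$ with $i\neq j$ and $f,f'\in F$. Britton's lemma gives $f\in K_i$ or $f'\in K_j$. A second application gives the other of these, and then $f=f'$. So $L_i\cap L_j=K_i\cap K_j$, which gives (i).

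The maps $k\mapsto\theta_i(\sigma_k)$ are computable, so the finitely generated group $R$ has a recursively enumerable set of defining relations. By Higman's embedding theorem \cite{higman}, it is a subgroup of a finitely presented group $\Gamma$.
\end{proof}

\subsection{The group}

We use two further results. By the construction of Rips \cite{rips}, there are a torsion-free group $\Lambda$ with a finite $C'(1/6)$ presentation, and a surjection $\pi:\Lambda\to\Gamma$ with finitely generated kernel. By a theorem of Wise \cite{wise}, a group with a finite $C'(1/6)$ presentation acts properly and cocompactly on a CAT(0) cube complex. Hence $\Lambda$ acts freely on a finite-dimensional CAT(0) cube complex $X'$.

The subgroups $H_i=\pi^{-1}(L_i)$ are finitely generated, so the group
\begin{equation}\label{eq:G}
G=\bigl\langle\Lambda,e_1,e_2,e_3,e_4\bigm| e_1e_2=e_4e_3,\ \ [e_i,H_i]=1\ \ (i=1,\dots,4)\bigr\rangle
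\end{equation}
is finitely presented. To analyse it, let $N$ be the group with a generator $e_i(C)$ for each $i$ and each coset $C$ in $\Gamma/L_i$, and with the relations
\begin{equation}\label{eq:N}
e_1(\gamma L_1)\,e_2(\gamma L_2)=e_4(\gamma L_4)\,e_3(\gamma L_3),\qquad\gamma\in\Gamma.
\end{equation}
We write $g_\gamma$ for the element of $N$ given by either side of \eqref{eq:N}.

Each $l$ in $\Lambda$ acts on $N$ by $e_i(C)\mapsto e_i(\pi(l)C)$, which permutes both the generators and the relations. The assignments
\[
e_i\mapsto e_i(L_i)\qquad\text{and}\qquad e_i(\pi(l)L_i)\mapsto le_il^{-1},
\]
together with the identity on $\Lambda$, define mutually inverse homomorphisms between $G$ and $N\rtimes\Lambda$. We identify these two groups.

\begin{lemma}\label{lem:cat}
The group $G$ acts freely on a finite-dimensional {\rm CAT(0)} cube complex, and the elements $g_\gamma$, for $\gamma$ in $\Gamma$, are distinct.
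\end{lemma}

\begin{proof}
Let $Y$ be the presentation complex of $N$. It has one vertex, an oriented edge for each generator, and a Euclidean unit square for each $\gamma$. Each edge $e_i(C)$ contributes two vertices to the link: its initial end $e_i(C)^-$ and its terminal end $e_i(C)^+$. Abbreviating $e_i(\gamma L_i)$ to $e_i$, the square $\gamma$ contributes the four link edges
\[
\{e_1^+,e_2^-\},\qquad\{e_2^+,e_3^+\},\qquad\{e_3^-,e_4^+\},\qquad\{e_4^-,e_1^-\}.
\]
Each of the eight types $e_i^\pm$ occurs in just one of these pairs, so the link is bipartite. It has no multiple edges, since the cosets $\gamma L_i$ and $\gamma L_{i+1}$ together determine $\gamma$, by Lemma \ref{lem:higman} (i). So the link has girth at least four. By the link condition and the Cartan--Hadamard theorem \cite[Chapters II.4 and II.5]{bh}, neither of which needs local finiteness, the universal cover $X$ of $Y$ is a CAT(0) square complex.

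The group $N$ acts freely on $X$, and we identify the vertices of $X$ with $N$. Lift the square $\gamma$ so that the corner at which both paths in \eqref{eq:N} begin lies at the identity. The diagonal from that corner is a local geodesic, and hence it is the unique geodesic from the identity to $g_\gamma$. It passes through the interior of the lifted square, so $g_\gamma$ determines $\gamma$.

Since $\Lambda$ permutes the generators and relations of $N$, the action of $N$ on $X$ extends to $G=N\rtimes\Lambda$. Also $G$ acts on $X'$ through $G/N=\Lambda$. An element fixing a point of $X\times X'$ has trivial image in $\Lambda$. It therefore lies in $N$, and so is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $G$ be the finitely presented group \eqref{eq:G}. By Lemma \ref{lem:cat}, Theorem \ref{theo:cube} applies with the normal subgroup equal to $G$, so $CV_p(G)=PM_p(G)$ for all $p$. Guentner and Niblo \cite{gn} proved that a countable group acting on a finite-dimensional CAT(0) cube complex is exact if its vertex stabilizers are exact. Hence $G$ is exact.

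It remains to verify the hypotheses of Proposition \ref{prop:obstruction}. By Lemma \ref{lem:higman} (ii), there are maps $C_i:V\to\Gamma/L_i$ with
\[
C_i(\theta_i(\sigma))=z_\sigma L_i\quad\text{for all }\sigma\text{ in }S;
\]
off the range of $\theta_i$ we define $C_i$ arbitrarily. For $x$ in $V_n$ put
\[
\bigl(a(x),b(x)\bigr)=\begin{cases}
\bigl(e_1(C_1(x)),\,e_2(C_2(x))\bigr)&\text{if $n$ is even},\\
\bigl(e_4(C_4(x)),\,e_3(C_3(x))\bigr)&\text{if $n$ is odd}.
\end{cases}
\]
Let $\sigma=(x,y)\in S$ and $(x',y')=\Phi(\sigma)$. Then $a(x)b(y)$ and $a(x')b(y')$ are, in some order, the two sides of \eqref{eq:N} for $\gamma=z_\sigma$. Both therefore equal $g_{z_\sigma}$, which is condition (a). The maps $\sigma\mapsto z_\sigma$ and $\gamma\mapsto g_\gamma$ are injective, which gives condition (b). So $G$ fails the $p$-AP for every $1<p<\infty$.
\end{proof}

\end{document}
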